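\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\ov}{\overline}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\title[Moderate dispersion for non-integrable convex fluxes]
{The moderate dispersion limit for non-integrable convex conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L65, 35Q53; Secondary 35B25, 35F21}
\keywords{Diffusive-dispersive limit, entropy solution, interaction energy}

\begin{abstract}
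We prove that the solutions of $u_t+f(u)_x+\delta u_{xxx}=\varepsilon u_{xx}$
converge strongly to the entropy solution in the whole range
$\delta=o(\varepsilon)$, for a class of strictly convex fluxes which are
restricted only by their behavior at infinity. The proof uses neither
integrability nor an $L^\infty$ bound.
\end{abstract}

\maketitle

\section{Introduction}

The generalized Korteweg-de Vries-Burgers equation
\begin{equation}\label{KdVB}
u_t+f(u)_x+\delta u_{xxx}=\ep u_{xx},\qquad x\in\R,\ t>0,\quad \ep,\delta>0,
\end{equation}
is the basic model for the competition between viscosity and dispersion in a
shock wave. A classical problem is to decide for which relative sizes of $\ep$
and $\delta$ its solutions converge, as both parameters vanish, to the Kruzhkov
entropy solution of
\begin{equation}\label{CL}
u_t+f(u)_x=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
When $\delta=0$ they do, whereas for $\ep=0$ and $f(u)=u^2/2$ they develop
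oscillations and converge only weakly \cite{LL}.

In \cite{Sc}, Schonbek proved convergence to a weak solution by compensated
compactness, under the condition $\delta=O(\ep^2)$ for the quadratic flux and
$\delta=O(\ep^3)$ for general fluxes of quadratic growth. Kondo and LeFloch
\cite{KL} treated globally Lipschitz fluxes. They obtained convergence in
$L^p_{loc}$, $p<2$, to a weak solution when $\delta=O(\ep^2)$, and to the entropy
solution when $\delta=o(\ep^2)$. We also refer to \cite{HT,LN}. For non-convex
fluxes the exponent $2$ cannot be lowered, since non-classical shocks appear when
$\delta\sim\ep^2$ \cite{JMS}.

Convex fluxes behave differently. When $\delta\gg\ep^2$, the traveling waves of
\eqref{KdVB} oscillate strongly \cite{BS}, but the oscillations fill a layer of
width of order $\delta/\ep$. Perthame and Ryzhik \cite{PR} proved that these waves
converge strongly to the entropy shock in the \emph{moderate dispersion regime}
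$\delta=o(\ep)$, and Bolbot, Mitsotakis and Tzavaras \cite{BMT} extended this to
the traveling waves of several systems. This raises the question of whether
$\delta=o(\ep)$ is also sufficient for the Cauchy problem. To our knowledge, the
convergence theorems in the literature for general solutions of \eqref{KdVB} all
require $\delta=O(\ep^2)$. This includes the recent stability theorem for
oscillatory shocks of Chen, Eun, Kang and Shen \cite{CEKS}.

\medskip
In this article we answer the question for a class of convex fluxes which are
arbitrary on bounded sets. We write
\begin{equation}\label{W}
W(u)=-\int_0^uf(s)\,ds .
\end{equation}

\begin{definition}\label{adm}
A flux $f\in C^\infty(\R)$ is \emph{admissible} if, after subtraction of an affine
function, it satisfies the following conditions.
\begin{itemize}
\item[(H1)] $f''>0$, $f(0)=0$, and $f'(u)\to0$ as $u\to+\infty$.
\item[(H2)] $|f'(u)|\le C(1+u^4)$.
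\item[(H3)] There is $\sigma\in(0,1)$ such that $2W(u)\le(1-\sigma)|uf(u)|$ near
$-\infty$ and $2W(u)\ge(1+\sigma)|uf(u)|$ near $+\infty$.
\end{itemize}
\end{definition}

Condition (H3) holds if $f(u)$ is asymptotic to a positive multiple of $|u|^a$ at
$-\infty$ and to a negative multiple of $u^b$ at $+\infty$, with $0\le b<1<a$. For
example, $f(u)=(\sqrt{1+u^2}-u)^a$ is admissible for $1<a\le5$.

\begin{theorem}\label{main}
Let $f$ be admissible and $u_0\in L^2(\R)\cap L^\infty(\R)$. Let
$\delta=\delta(\ep)>0$ satisfy $\delta/\ep\to0$ as $\ep\to0$. Assume that
$u_0^\ep\in H^\infty(\R)$ converges weakly to $u_0$ in $L^2(\R)$ and that
\begin{equation}\label{data}
\sup_\ep\Big(\|u_0^\ep\|_{L^2}+\|u_0^\ep\|_{L^6}
+\delta^{1/2}\|\partial_xu_0^\ep\|_{L^2}\Big)<\infty .
\end{equation}
Then the solutions $u^\ep$ of \eqref{KdVB} with data $u_0^\ep$ converge to the
entropy solution of \eqref{CL} in $L^p_{loc}([0,\infty)\times\R)$, for every
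$1\le p<2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $f$ be any smooth flux with $f''>0$. On any given compact interval, $f$
coincides with an admissible flux. Consequently, if $\delta=o(\ep)$, every
uniformly bounded family of solutions of \eqref{KdVB} in
$C([0,\infty);H^\infty(\R))$, with data as in Theorem \ref{main}, converges to the
entropy solution in $L^p_{loc}$ for all $p<\infty$.
\end{corollary}

The scale $\delta\sim\ep$ is a true threshold, in the following sense.

\begin{proposition}\label{sharp}
Let $f$ be admissible and $u_0^\ep=u_0\in H^\infty(\R)$. Assume that
$c\ep\le\delta\le1$ for some $c>0$, and that $u^\ep\to v$ in $L^2((0,T)\times\R)$
along a sequence $\ep\to0$. Then $\|v(t)\|_{L^2}=\|u_0\|_{L^2}$ for a.e.\ $t<T$.
In particular, $v$ is not the entropy solution if the latter loses part of its
$L^2$ norm before time $T$.
\end{proposition}

\begin{remark}
The entropy solution depends only on the values of $f$ on the range of $u_0$. Thus
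every smooth conservation law with $f''>0$ and datum in $L^2\cap L^\infty$ arises
as a limit in Theorem \ref{main}. The case $\delta<0$ reduces to $\delta>0$ by the
change $(x,u)\mapsto(-x,-u)$, which exchanges the two ends in Definition
\ref{adm}.
\end{remark}

\begin{remark}
Our result has two limitations. First, fluxes which are superlinear at both ends
are not admissible, and for them we only obtain the conditional Corollary
\ref{cor}. For $f(u)=u^2/2$, a uniform upper bound on $u^\ep$ is enough to get
convergence in $L^p_{loc}$, $p<2$. Second, we do not know whether $p=2$ can be
reached in Theorem \ref{main}, so Proposition \ref{sharp} is stated in a stronger
topology than the theorem.
\end{remark}

We now describe the proof. For a general entropy $\eta$, the dispersion produces
the source $\delta\eta'''(u)u_x^3$, which is out of control when
$\delta\gg\ep^2$. We therefore use only the balance laws for $u$, for $u^2/2$, and
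for the energy
\[
H=W(u)+\tfrac12\delta u_x^2 .
\]
The dispersive parts of their fluxes tend weakly to zero when $\delta=o(\ep)$. For
bounded solutions a single entropy determines the limit, by the theorem of Panov
\cite{Pa} and De Lellis, Otto and Westdickenberg \cite{DOW} (see also \cite{CC}).
However, \eqref{KdVB} has no maximum principle. The argument of \cite{DOW}
multiplies the entropy flux by $u$, and the dispersive errors are small only in
$L^1$, so they cannot be multiplied by $u$.

To overcome this, we study the interaction between $H$ and $u^2/2$. Tao \cite{Ta}
discovered that for the defocusing generalized KdV equation the energy travels to
the left faster than the mass; see \cite{KS,Do} for further uses of this fact. Our
equation is focusing for $u>0$, so we modify the interaction functional. We
average the primitive of $u^2/2$ at a scale $r(t,x)$ which depends on the solution
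and is large where the mass concentrates. The construction is a variant of the
Whitney and Lipschitz truncations, which were used in the div-curl lemma in
\cite{CDM}. After this modification all dispersive terms are negligible. The time
derivative of $r$ creates terms of the same order as the main one, but we can give
them a small coefficient. The resulting estimate shows that $f(u^\ep)^2$ is
uniformly integrable. We then run the argument of \cite{DOW} with the primitive of
$u^\ep$ averaged at the same scale. This identifies the limit and gives the strong
convergence at the same time.

\medskip
Section \ref{prelim} contains two algebraic lemmas and some maximal estimates. The
energy estimates are derived in Section \ref{energy}, and the results stated above
are proved in Section \ref{proof}.

\medskip
\noindent\textbf{Notation.}
By a Galilean change of variables we assume that $f$ itself satisfies (H1)--(H3).
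We fix $T>0$ and set $S=(0,T)\times\R$. Unless otherwise indicated, $\iint$ is the
integral over $S$, and $\|\cdot\|_p$ is the norm of $L^p(S)$. The implicit
constants in $\lesssim$ depend on $f$, $T$ and the bound \eqref{data}, but not on
$\ep$. We write $B(x,h)=[x-h,x+h]$, and $M$ is the centered Hardy-Littlewood
maximal operator in the variable $x$.

\section{Preliminary estimates}\label{prelim}

\subsection{Algebraic lemmas}
By (H1), $f$ is strictly decreasing, $uf(u)\le0$, and $W$ is convex and
nonnegative. We set
\[
\eta(u)=\frac{u^2}2,\qquad P(u)=\frac{f(u)^2}2,\qquad
Q(u)=\int_0^us|f'(s)|\,ds,\qquad g(u)=-\frac{f(u)}u .
\]
Then $Q\ge0$ and $W+Q=|uf|$. The function $g$ is positive and decreasing, and
$g(+\infty)=0$. Integrating the first inequality in (H3) gives
$W\gtrsim|u|^{2/(1-\sigma)}$ near $-\infty$. Since $W\le u^2g$, it follows that
$g(-\infty)=+\infty$.

\begin{lemma}\label{twopoint}
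There are $\sigma_0>0$ and $C$ such that, for all $u,v\in\R$,
\begin{equation}\label{two}
\begin{split}
W(u)Q(v)+W(v)Q(u)&\le(1-\sigma_0)\big(\eta(u)P(v)+\eta(v)P(u)\big)\\
&\quad+C\big((\eta+P)(u)+(\eta+P)(v)\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
If $u$ stays in a bounded set, the left-hand side is
$\lesssim|vf(v)|\le(\eta+P)(v)$. By symmetry we may therefore assume that $|u|$
and $|v|$ are both large. Write $W(u)=\frac12(1-s_u)|uf(u)|$ and
$Q(u)=\frac12(1+s_u)|uf(u)|$, with $|s_u|\le1$. Put $X=|uf(u)\,vf(v)|$ and
$\tau=g(u)/g(v)$. Then
\[
W(u)Q(v)+W(v)Q(u)=\tfrac12(1-s_us_v)X,\qquad
\eta(u)P(v)+\eta(v)P(u)=\tfrac14(\tau+\tau^{-1})X .
\]
If $u$ and $v$ have the same sign, then $s_us_v\ge\sigma^2$ by (H3). If they have
opposite signs, then $\tau+\tau^{-1}\ge8$. Hence $\sigma_0=\min(\sigma^2,1/2)$
works.
\end{proof}

\begin{lemma}\label{det}
Fix $p\in\R$ and let
\[
D(u)=-\big(W(u)-W(p)\big)\big(f(u)-f(p)\big)-(u-p)\big(P(u)-P(p)\big).
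\]
Then $D(u)>0$ for $u\ne p$, and $D(u)$ is comparable to $|u|(1+|f(u)|)^2$ for
large $|u|$.
\end{lemma}

\begin{proof}
We have $D(u)=(f(p)-f(u))A(u)$, where
\[
A(u)=\tfrac12(u-p)\big(f(u)+f(p)\big)-\int_p^uf .
\]
Both factors have the sign of $u-p$, and $|f(p)-f(u)|$ is comparable to
$1+|f(u)|$ for large $|u|$. The number $|A(u)|$ is the area between the graph of
$f$ and its chord. This region contains the triangle whose vertices are the points
of the graph above $p$, $p+\operatorname{sgn}(u-p)$ and $u$. Hence
$|A(u)|\gtrsim|u|$ for large $|u|$. Moreover,
$A=W-\frac12|uf|+O(|u|+|f|)$, so (H3) gives $|A|\ge\frac\sigma4|uf|-C|u|$.
Together, these bounds give $|A|\gtrsim|u|(1+|f|)$. The reverse bound is clear.
\end{proof}

\subsection{Maximal estimates}
For a function $s:\R\to(0,\infty)$, we define
\[
T_sG(x)=\frac1{2s(x)}\int_{B(x,s(x))}|G|,\qquad
M_sG(x)=\sup_{h\ge s(x)}\frac1{2h}\int_{B(x,h)}|G| .
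\]

\begin{lemma}\label{max}
If $s$ is $\frac1{10}$-Lipschitz, the following hold with absolute constants.
\begin{itemize}
\item[(i)] $\int_ET_sG\lesssim\int_{E'}|G|$, where
$E'=\bigcup_{x\in E}B(x,s(x))$.
\item[(ii)] $M_sG(x)$ and $M_sG(y)$ are comparable when $|x-y|\le s(x)$.
\item[(iii)] If $0\le F(x)\lesssim\widetilde F(y)$ whenever $|x-y|\le s(x)/2$,
then $\int|G|F\lesssim\int(T_sG)\widetilde F$. In particular,
\begin{equation}\label{pair}
\int|G|\,M_sF\lesssim\|M_sG\|_{L^2}\|M_sF\|_{L^2}.
\end{equation}
\item[(iv)] $\|M_sG\|_{L^2}\lesssim\|T_sG\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|x-y|\le s(x)$, then $0.9\,s(x)\le s(y)\le1.1\,s(x)$. This gives (i) by
Fubini's theorem, and (ii) by inclusion of intervals. If $|x-y|\le s(x)/2$, then
$x\in B(y,s(y))$. Therefore
\[
\int(T_sG)\widetilde F\ge\int|G(x)|\int_{|y-x|\le s(x)/2}
\frac{\widetilde F(y)}{2s(y)}\,dy\,dx\gtrsim\int|G|F,
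\]
and \eqref{pair} follows from (ii). Finally, for $h\ge s(x_0)$, apply (iii) to the
indicator functions of $B(x_0,h)$ and $B(x_0,2h)$. This yields
$M_sG\lesssim M(T_sG)$, and (iv) follows from the maximal theorem.
\end{proof}

\section{Energy estimates}\label{energy}

\subsection{The balance laws}
We drop the index $\ep$. Smooth solutions of \eqref{KdVB} satisfy
\begin{align}
\eta_t+\delta\eta_{xxx}-\ep\eta_{xx}
&=\big(Q+\tfrac32\delta u_x^2\big)_x-\ep u_x^2,\label{law1}\\
H_t+\delta H_{xxx}-\ep H_{xx}
&=\big(P+2\delta|f'|u_x^2+\tfrac32\delta^2u_{xx}^2\big)_x
-\ep\big(|f'|u_x^2+\delta u_{xx}^2\big).\label{law2}
\end{align}
To check these identities, use $W'=-f$, $W''=|f'|$, the formula
$vv_{xxx}=(v^2/2)_{xxx}-\frac32(v_x^2)_x$ for $v=u$ and $v=u_x$, and
\[
fu_{xxx}-u_xf(u)_{xx}=-W(u)_{xxx}+2\big(W''u_x^2\big)_x .
\]
Since $W\lesssim u^2+u^6$, integration and \eqref{data} give
\begin{equation}\label{basic}
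\sup_t\int(\eta+H)\,dx+\ep\iint\big((1+|f'|)u_x^2+\delta u_{xx}^2\big)\lesssim1 .
\end{equation}
The integrated form of \eqref{law2} was already used in \cite{KL}. For fixed $\ep$
and $\delta$, the smoothing of the heat kernel gives local solutions in $H^1$ by
contraction, with persistence of higher regularity. By \eqref{basic} they are
global, and $u\in C^\infty([0,T];H^\infty(\R))$.

From now on $\delta/\ep\to0$, and $\ep$ is small. We set
\[
\omega=(\delta/\ep)^{1/2}+\ep^{1/4},\qquad
\ell^2=(\ep\delta)^{1/2}+\ep^{3/2},\qquad \Lambda=\omega^{-1/2}.
\]
Thus $\omega\to0$, $\ell\to0$, $\Lambda\to\infty$, and
\begin{equation}\label{scales}
\delta/\ell^2\le\omega,\qquad \ep/\ell\le\omega,\qquad \ell^2/\ep\le\omega .
\end{equation}
Let $\ov G$ be the convolution of $G$ in $x$ with $(\pi\ell\cosh(x/\ell))^{-1}$.
This kernel has integral $1$, and for $G\ge0$ we have
\begin{equation}\label{slow}
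|\partial_x\ov G|\le\ell^{-1}\ov G,\qquad|\partial_x^2\ov G|\le\ell^{-2}\ov G .
\end{equation}
We define the nonnegative functions
\[
n=\ov{\eta(u)},\quad w=\ov{W(u)},\quad q=\ov{Q(u)},\quad k=\ov{P(u)},\quad
w_1=\tfrac12\ov{\delta u_x^2},\quad e=\ov H=w+w_1 .
\]

\begin{lemma}\label{laws}
We have
\begin{equation}\label{bal}
n_t=j_x-\mu_1,\qquad e_t=(k+k_1)_x-\mu_2,\qquad j=q+q_1,
\end{equation}
where $\mu_1,\mu_2\ge0$ are bounded in $L^1(S)$ and $\|k_1\|_1\lesssim\omega$.
Moreover,
\begin{equation}\label{point}
w+q\le2\sqrt{nk},\qquad w_1+|q_1|\lesssim\sqrt n\,\alpha,
\qquad\text{with }\|\alpha\|_2\lesssim\omega .
\end{equation}
\end{lemma}

\begin{proof}
Mollifying \eqref{law1} and \eqref{law2} gives \eqref{bal}, with
\[
q_1=3w_1-\delta n_{xx}+\ep n_x,\qquad
k_1=\ov{2\delta|f'|u_x^2+\tfrac32\delta^2u_{xx}^2}-\delta e_{xx}+\ep e_x .
\]
The bounds on $\mu_1$, $\mu_2$ and $k_1$ follow from
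\eqref{basic}--\eqref{slow}. The first inequality in \eqref{point} follows from
$W+Q=|uf|$ and the Cauchy-Schwarz inequality. For the second one, we write
$2w_1=\delta n_{xx}-\ov{\delta uu_{xx}}$ and take
$\alpha=(\ov{\delta^2u_{xx}^2})^{1/2}+\omega\sqrt n$.
\end{proof}

We put $m(t)=\int\mu_1\,dx$, so that $\int_0^Tm\,dt\lesssim1$. If $\Psi$ is bounded
and Lipschitz on $\ov S$, the second law in \eqref{bal} yields
\begin{equation}\label{test}
\iint k\Psi_x\le\iint e\Psi_t+C\|\Psi\|_\infty+C\omega\|\Psi_x\|_\infty .
\end{equation}

\subsection{The averaging scale}
Fix an even function $\rho\in C^\infty(\R)$ of integral $1$, which is positive on
$(-1,1)$ and vanishes elsewhere. Let $\beta(s)=\min(1,s-1)$, and define
\begin{gather*}
A(t,y,h)=\int n(t,y+hz)\rho(z)\,dz,\\
R(t,x)=\ell+\sup_{y\in\R,\ h\ge\ell}
\Big(h\,\beta\big(A(t,y,h)/\Lambda\big)-\frac{|x-y|}{10}\Big)_+ .
\end{gather*}

\begin{lemma}\label{R}
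The function $R$ is Lipschitz on $\ov S$ and $\frac1{10}$-Lipschitz in $x$. It
satisfies:
\begin{itemize}
\item[(a)] $\ell\le R\le\ell+C/\Lambda$, and $M_Rn\lesssim\Lambda$ everywhere;
\item[(b)] $M_Rn\gtrsim\Lambda$ on the set $\mathcal B=\{R>\ell\}$, and
$|\mathcal B|\lesssim1/\Lambda$;
\item[(c)] $|R_t|\lesssim\Lambda^{-1}(M_Rj+m)$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{bal},
\begin{equation}\label{At}
h\,|A_t(t,y,h)|\lesssim\frac1h\int_{B(y,h)}|j|+m(t).
\end{equation}
For fixed $\ep$ the right-hand side is bounded, which gives the Lipschitz
continuity. Only the pairs $(y,h)$ with $A>\Lambda$ contribute to the supremum,
and they satisfy $h\lesssim1/\Lambda$. This proves the first part of (a). If
$h\ge R(x)$, the pair $(x,2h)$ gives $\beta(A(t,x,2h)/\Lambda)\le1/2$. Hence
$A(t,x,2h)\le3\Lambda/2$, and the average of $n$ on $B(x,h)$ is
$\lesssim\Lambda$.

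At a point of $\mathcal B$, the supremum is attained at a pair $(y,h)$ such that
\[
A(t,y,h)>\Lambda,\qquad|x-y|\le10h,\qquad h\ge\max(\ell,R-\ell)\ge R/2 .
\]
The average of $n$ on $B(x,11h)$ is then $\gtrsim\Lambda$. This and the weak type
$(1,1)$ of $M$ give (b). If $R$ is differentiable at this point, then
$|R_t|\le h|A_t|/\Lambda$, because the function associated with $(y,h)$ touches
$R$ from below and $\beta$ is $1$-Lipschitz. Thus (c) follows from \eqref{At}.
Outside $\mathcal B$, we have $R_t=0$ almost everywhere.
\end{proof}

Let $0<\theta\le1/10$ be a constant to be chosen. Until it is chosen, the implicit
constants do not depend on $\theta$, and $o(1)$ denotes a quantity which tends to
$0$ with $\ep$ for fixed $\theta$. We set $r=\theta R$ and, omitting the time
variable,
\[
\cK(x,y)=\frac1{r(x)}\rho\Big(\frac{y-x}{r(x)}\Big),\qquad
\cK G(x)=\int\cK(x,y)G(y)\,dy=\int G(x+r(x)z)\rho(z)\,dz .
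\]
Note that $|\cK G|\lesssim T_rG\le M_rG$. By Lemma \ref{R}(a),
\begin{equation}\label{nr}
M_{r/4}\,n\lesssim\Lambda/\theta .
\end{equation}
The two quantities to be estimated are
\[
Z=\iint k\,\cK n\qquad\text{and}\qquad Y=\iint k=\tfrac12\iint f(u)^2 .
\]
Both are finite for each $\ep$.

\begin{lemma}\label{L2}
We have $\|M_rw\|_2^2+\|M_rq\|_2^2\lesssim Z$ and
$\|M_rw_1\|_2+\|M_rq_1\|_2=o(1)$.
\end{lemma}

\begin{proof}
If $y,y'\in B(x,r(x)/4)$, then $|y-y'|\le\frac34r(y')$, so that
$\cK(y',y)\gtrsim1/r(x)$. Therefore
\[
\big(T_{r/4}\sqrt{nk}\big)^2\le(T_{r/4}n)(T_{r/4}k)\lesssim T_{r/4}(k\,\cK n).
\]
Similarly, \eqref{nr} gives
$(T_{r/4}(\sqrt n\,\alpha))^2\lesssim(\Lambda/\theta)T_{r/4}(\alpha^2)$. We conclude
by \eqref{point}, the inequality $M_r\le M_{r/4}$, Lemma \ref{max}(i),(iv), and
the fact that $\Lambda\omega^2\to0$.
\end{proof}

\subsection{The modified interaction energy}
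Let $N(t,x)=\int_{-\infty}^xn(t,y)\,dy$ and $\Psi=\cK N$. The modified interaction
energy is $\int e\Psi\,dx$. The function $\Psi$ is Lipschitz, and
$0\le\Psi\lesssim1$. Since $|r_x|\le\theta$ and
\[
\Psi_x=\int n(x+rz)(1+r_xz)\rho(z)\,dz,
\]
we have
\begin{equation}\label{Psix}
(1-\theta)\cK n\le\Psi_x\lesssim\Lambda/\theta .
\end{equation}
Next, $N_t=j-\int_{-\infty}^x\mu_1$ and
$\Psi_t=\cK N_t+r_t\int n(x+rz)z\rho(z)\,dz$. Thus Lemma \ref{R}(c) and \eqref{nr}
give
\begin{equation}\label{Psit}
|\Psi_t-\cK j|\lesssim\frac\theta\Lambda(T_rn)(M_Rj)+m .
\end{equation}

\begin{proposition}\label{inter}
If $\theta$ is small enough, depending only on $f$, $T$ and the bound
\eqref{data}, then $Z\lesssim1+Y$ for all small $\ep$.
\end{proposition}

\begin{proof}
Since $\omega\Lambda\to0$, we deduce from \eqref{test}, \eqref{Psix} and
\eqref{Psit} that
\begin{equation}\label{start}
(1-\theta)Z\le\iint e\,\cK j
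+C\iint e\,\frac\theta\Lambda(T_rn)(M_Rj)+C+o(1).
\end{equation}

We first treat the term created by $r_t$. Let $b=\theta\Lambda^{-1}T_{2r}n$. Then
$b\lesssim1$ by \eqref{nr}. By Lemma \ref{max}(i) and Lemma \ref{R}(a), we also
have
\[
T_Rb(x)\lesssim\frac\theta{\Lambda R(x)}\int_{B(x,2R(x))}n\lesssim\theta .
\]
Hence Lemma \ref{max}(ii),(iii), with $s=R$, give
\[
\iint b^2(M_Rj)^2\lesssim\iint b\,(M_Rj)^2\lesssim\iint(T_Rb)(M_Rj)^2
\lesssim\theta\|M_rj\|_2^2 .
\]
If $|x-y|\le r(x)/2$, then $T_rn(x)\lesssim T_{2r}n(y)$ and
$M_Rj(x)\lesssim M_Rj(y)$. By Lemma \ref{max}(iii) with $s=r$ and Lemma \ref{L2},
the second integral in \eqref{start} is therefore
\begin{equation}\label{err}
\lesssim\iint(T_re)\,b\,M_Rj\lesssim\theta^{1/2}\|M_re\|_2\|M_rj\|_2
\lesssim\theta^{1/2}(Z+o(1)).
\end{equation}

We turn to the first integral in \eqref{start}. By \eqref{pair} and Lemma
\ref{L2},
\begin{equation}\label{disp}
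\iint e\,\cK j\le\iint w\,\cK q+o(1)(1+Z).
\end{equation}
Let $\cK_0(x,y)=\min(\cK(x,y),\cK(y,x))$. When $|x-y|\le r(x)$, we have
$r(y)=(1+O(\theta))r(x)$. Since $\rho$ is even and Lipschitz, it follows that
\[
0\le\cK(x,y)-\cK_0(x,y)\lesssim\frac\theta{r(x)}\mathbf 1_{|x-y|\le r(x)} .
\]
The contribution of $\cK-\cK_0$ to $\iint w\,\cK q$ is thus
$\lesssim\theta\iint wM_rq\lesssim\theta Z$. For the contribution of $\cK_0$, we
apply \eqref{two} to the values of $u$ at two points and mollify in both of them.
This gives
\[
\begin{split}
w(x)q(y)+w(y)q(x)&\le(1-\sigma_0)\big(n(x)k(y)+n(y)k(x)\big)\\
&\quad+C\big((n+k)(x)+(n+k)(y)\big).
\end{split}
\]
We integrate this inequality against $\cK_0$, which is symmetric and satisfies
$\cK_0\le\cK$ and $\int\cK_0(x,y)\,dy\le1$. We obtain
\begin{equation}\label{mainterm}
\iint w\,\cK q\le(1-\sigma_0+C\theta)Z+C(1+Y).
\end{equation}
Combining \eqref{start}--\eqref{mainterm}, we find
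$(\sigma_0-C\theta^{1/2}-o(1))Z\le C(1+Y)$, which proves the proposition.
\end{proof}

From now on $\theta$ is fixed, and the constants may depend on it.

\subsection{Uniform integrability of the energy flux}
The quantity $Z$ does not control $k$ at the points where $n$ is large and $\cK n$
is not. To reach these points, we test the energy law with two envelopes of
$\Psi$.

\begin{lemma}\label{env}
For $1\le\lambda\le\Lambda$, we have
$\displaystyle\iint_{\{n>\lambda\}}k\lesssim\frac{1+Y}\lambda$.
\end{lemma}

\begin{proof}
For $\lambda>0$, define
\begin{align*}
U(t,x)&=\sup_{h\ge0}\Big(\int_0^1\Psi(t,x+hs)\,ds-\lambda h\Big),\\
V(t,x)&=\inf_{h\ge0}\Big(\int_0^1\Psi(t,x-hs)\,ds+\lambda h\Big).
\end{align*}
These functions are Lipschitz and nondecreasing in $x$. They satisfy
$0\le U,V\lesssim1$ and $0\le U_x,V_x\lesssim\Lambda$. From the definition,
\[
|U(t',x)-U(t,x)|\le2\int_t^{t'}M(\Psi_t)(\tau,x)\,d\tau\qquad(t<t'),
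\]
and the same holds for $V$. By \eqref{Psit} and \eqref{nr},
$|\Psi_t|\lesssim M_rj+m$. By Lemma \ref{max}(ii), $M(M_rj)\lesssim M_r(M_rj)$.
Hence $|U_t|+|V_t|\lesssim M_r(M_rj)+m$ almost everywhere. Using \eqref{test},
\eqref{pair}, the maximal theorem, Lemma \ref{L2} and Proposition \ref{inter}, we
get
\begin{equation}\label{UV}
\iint k\,(U_x+V_x)\lesssim1+\|M_re\|_2\|M_rj\|_2\lesssim1+Y,
\end{equation}
with a constant independent of $\lambda$.

We claim that $U_x+V_x\ge\lambda$ almost everywhere on $\{M_rn>12\lambda\}$. At a
point of this set, there is $h\ge r(x)$ such that $N(x+h)-N(x-h)>24\lambda h$.
Since $r(x\pm3h)\le2h$, we have $\Psi(x+3h)\ge N(x+h)$ and $\Psi(x-3h)\le N(x-h)$.
So one of the increments $\Psi(x+3h)-\Psi(x)$ and $\Psi(x)-\Psi(x-3h)$ exceeds
$12\lambda h$.

Suppose that it is the first one. Then the average of $\Psi$ on $[x,x+6h]$ exceeds
$\Psi(x)+6\lambda h$, so that $U(x)>\Psi(x)$. The supremum defining $U(x)$ is
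therefore attained at some $h'>0$. The function associated with $h'$ is $C^1$ in
$x$ and touches $U$ from below. If $U$ is differentiable at $x$, it follows that
\[
U_x(x)=\frac{\Psi(x+h')-\Psi(x)}{h'}
\ge\frac1{h'}\Big(\int_0^1\Psi(x+h's)\,ds-\Psi(x)\Big)\ge\lambda .
\]
The second case gives $V_x\ge\lambda$ in the same way, and the claim is proved.

By \eqref{UV}, $\lambda\iint_{\{M_rn>12\lambda\}}k\lesssim1+Y$ for all
$\lambda>0$. Outside $\mathcal B$ we have $r=\theta\ell$, and \eqref{slow} gives
$n\lesssim M_rn$. On $\mathcal B$ we have $M_rn\ge M_Rn\gtrsim\Lambda$. Thus
$\{n>\lambda\}\subset\{M_rn>c\lambda\}$ for $\lambda\le\Lambda$, and the lemma
follows.
\end{proof}

\begin{proposition}\label{UI}
For all small $\ep$, we have $Y+Z\lesssim1$. Moreover,
\begin{equation}\label{tail}
\lim_{L\to\infty}\ \limsup_{\ep\to0}\iint_{\{|u|>L\}}f(u)^2=0 .
\end{equation}
\end{proposition}

\begin{proof}
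Let $1\le\lambda\le\Lambda$. For each $t$, we partition $\R$ into intervals $I$ of
length $\ell$. If $n>\lambda$ on all of $I$, we use the bound
$\int_If(u)^2\lesssim\int_Ik$. By Lemma \ref{env}, the total contribution of these
intervals to $\iint f(u)^2$ is $\lesssim(1+Y)/\lambda$.

On each of the other intervals, $\int_Iu^2\le C_0\lambda\ell$ for an absolute
constant $C_0\ge1$. Set $L=2(C_0\lambda)^{1/2}$, so that $u\ge-L/2$ at some point
of $I$. Let $v<-L$ be a value taken by $u$ on $I$. By (H2),
$|s||f'(s)|^{1/2}\gtrsim|f'(s)|/|s|$ for $s\le-1$. By convexity,
$f(v/2)\le f(v)/2$. Therefore
\[
g(v)\le\frac2{|v|}\int_v^{v/2}|f'|\,ds
\lesssim\int_v^{-L/2}|s||f'(s)|^{1/2}ds
\le\Big(\int_Iu^2\Big)^{1/2}\Big(\int_I|f'(u)|u_x^2\Big)^{1/2}.
\]
Since $f(u)^2=g(u)^2u^2$, we deduce that
\[
\int_{I\cap\{u<-L\}}f(u)^2\lesssim\lambda^2\ell^2\int_I|f'(u)|u_x^2 .
\]
We sum over $I$, integrate in time, and use \eqref{basic} and \eqref{scales}. This
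gives
\begin{equation}\label{neg}
\iint_{\{u<-L\}}f(u)^2\lesssim\frac{1+Y}\lambda+\lambda^2\omega .
\end{equation}

Where $u\ge-L$, we have $f(u)^2\le g(-L)^2u^2$. Taking for $\lambda$ a large
constant in \eqref{neg}, we can absorb the term $Y/\lambda$ and obtain
$Y\lesssim1$. Then $Z\lesssim1$ by Proposition \ref{inter}. Finally, \eqref{tail}
follows from \eqref{neg} and the bound
$\iint_{\{u>L\}}f(u)^2\lesssim g(L)^2$, since $g(+\infty)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It is enough to show that every sequence $\ep\to0$ has a subsequence along which
$u^\ep$ converges to the entropy solution locally in measure on $S$. The $L^2$
bound in \eqref{basic} then gives the convergence in $L^p_{loc}$ for $p<2$.

We use two standard facts about viscosity solutions of
\begin{equation}\label{HJ}
\varphi_t+f(\varphi_x)=0,\qquad\varphi(0,x)=\int_0^xu_0 .
\end{equation}
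First, for continuous $f$, there is at most one viscosity solution which is
uniformly continuous on $[0,T]\times\R$ \cite{Is,CL}. Second, for smooth $f$ and
$u_0\in L^\infty$, there is a Lipschitz viscosity solution, and its $x$-derivative
is the entropy solution of \eqref{CL} \cite{CFN,KR}.

\subsection{Compactness of the potentials}
Define $\varphi^\ep$ by $\varphi^\ep(0,0)=0$ and
\[
\varphi^\ep_x=u^\ep,\qquad
\varphi^\ep_t=-f(u^\ep)-d^\ep,\qquad d^\ep=\delta u^\ep_{xx}-\ep u^\ep_x .
\]
By \eqref{basic}, $\|d^\ep\|_2\lesssim\omega$. By Proposition \ref{UI},
$\varphi^\ep_t$ is then bounded in $L^2(S)$, while $\varphi_x^\ep$ is bounded in
$L^\infty_tL^2_x$. Averaging over intervals of length $|t-s|^{1/2}$ gives
\[
|\varphi^\ep(t,x)-\varphi^\ep(s,y)|\lesssim|x-y|^{1/2}+|t-s|^{1/4}.
\]
Along a subsequence, $\varphi^\ep$ converges locally uniformly to a uniformly
continuous function $\varphi$, which takes the initial value in \eqref{HJ}.

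We may also assume that $u^\ep$ generates a Young measure $\nu_{t,x}$, and we write
$\langle G\rangle=\int G\,d\nu_{t,x}$. Recall the following property \cite{Ba}.
Let $G$ be continuous, let $G_\ep$ be locally uniformly integrable, and assume that
$G_\ep-G(u^\ep)\to0$ locally in measure. Then $\langle|G|\rangle\in L^1_{loc}$ and
$G_\ep\rightharpoonup\langle G\rangle$ weakly in $L^1_{loc}$. In particular,
\begin{equation}\label{phi}
\varphi_x=\langle u\rangle\in L^2(S),\qquad
\varphi_t=-\langle f\rangle\in L^2(S).
\end{equation}
By Jensen's inequality, $\varphi_t+f(\varphi_x)\le0$ almost everywhere. Since $f$
is convex, the mollifications of $\varphi$ are classical subsolutions. Hence
$\varphi$ is a viscosity subsolution of \eqref{HJ}.

\subsection{Passage to the limit in the products}
Let $\Phi=\cK\,\ov{\varphi^\ep}$. This function is locally Lipschitz. By Lemma
\ref{R}(a), it converges to $\varphi$ locally uniformly. We again write $u$ for
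$u^\ep$, except inside the brackets $\langle\cdot\rangle$, where $u$ is the
variable of integration.

\begin{lemma}\label{prod}
We have $\|\Phi_x\|_\infty\lesssim\Lambda^{1/2}$ and
$\langle|u|P\rangle\in L^1_{loc}$. Moreover, weakly in $L^1_{loc}(S)$,
\[
k\rightharpoonup\langle P\rangle,\qquad e\rightharpoonup\langle W\rangle,\qquad
k\Phi_x\rightharpoonup\langle uP\rangle,\qquad
e\Phi_t\rightharpoonup-\langle Wf\rangle .
\]
\end{lemma}

\begin{proof}
Let $F$ be Lipschitz. By \eqref{basic} and \eqref{scales},
$\|\ov{F(u)}-F(u)\|_2\lesssim\ell\|u_x\|_2\to0$. Outside $\mathcal B$, the operator
$\cK$ is a convolution at the scale $\theta\ell$, and $|\mathcal B|\to0$. Therefore
\begin{equation}\label{meas}
\cK\,\ov{F(u)}-F(u)\to0\quad\text{in measure}.
\end{equation}
Let $u_L=\max(-L,\min(u,L))$. By \eqref{tail} and the bound $W\le|uf|$,
\begin{equation}\label{trunc}
\lim_{L\to\infty}\limsup_{\ep\to0}\Big(\|f(u)-f(u_L)\|_2+\|P(u)-P(u_L)\|_1
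+\|W(u)-W(u_L)\|_1\Big)=0 .
\end{equation}
Also $\|w_1\|_1\lesssim\delta/\ep$. It follows that $k$ and $e$ are locally
uniformly integrable, and that $k-P(u)$ and $e-W(u)$ tend to $0$ in $L^1_{loc}$.
This gives the first two limits.

Next, $\Phi_x=\int\ov u(x+rz)(1+r_xz)\rho(z)\,dz$, so that
\[
|\Phi_x|\lesssim\cK|\ov u|\lesssim(\cK n)^{1/2}\lesssim\Lambda^{1/2}.
\]
For every measurable set $E$, we deduce that
$\iint_Ek|\Phi_x|\lesssim Z^{1/2}(\iint_Ek)^{1/2}$. Thus $k\Phi_x$ is locally
uniformly integrable. Since $r_x=0$ almost everywhere outside $\mathcal B$,
\eqref{meas} shows that $\Phi_x-u\to0$ in measure. Hence $k\Phi_x-uP(u)\to0$
locally in measure. This gives the third limit and the integrability of
$\langle|u|P\rangle$.

Finally, Lemma \ref{R}(c) gives
\[
\big|\Phi_t+\cK\,\ov{f(u)}\big|\lesssim\big|\cK\,\ov{d^\ep}\big|+|r_t|\,\cK|\ov u|
\lesssim M_r\ov{d^\ep}+\Lambda^{-1/2}(M_rj+m).
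\]
The norms $\|M_re\|_2$ and $\|M_rj\|_2$ are bounded, by Lemma \ref{L2} and
Proposition \ref{UI}. So \eqref{pair} shows that
$e(\Phi_t+\cK\,\ov{f(u)})\to0$ in $L^1(S)$. For the same reason,
\[
\iint e\,\big|\cK\,\ov{f(u)-f(u_L)}\big|\lesssim\|f(u)-f(u_L)\|_2 .
\]
For fixed $L$, the function $\cK\,\ov{f(u_L)}$ is bounded. By \eqref{meas}, we get
$e\,\cK\,\ov{f(u_L)}\rightharpoonup\langle W(u)f(u_L)\rangle$. We let $L\to\infty$,
using \eqref{trunc} and the bound $W|f|\le2|u|P$, and obtain the last limit.
\end{proof}

\subsection{Identification of the limit}
We show that $\varphi$ is a viscosity supersolution, following the scheme of
\cite{DOW}. Let $\zeta$ be smooth, and assume that $\varphi-\zeta$ has a strict
local minimum, equal to $0$, at a point $z_0\in S$. Put $p=\zeta_x(z_0)$ and
$a=-\zeta_t(z_0)$. We have to prove that $a\le f(p)$. Suppose on the contrary that
$a>f(p)$.

Fix a small closed disk around $z_0$ on which the minimum is strict. For small
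$\tau>0$, define
\[
\chi=(\tau-\varphi+\zeta)_+,\qquad\chi_\ep=(\tau-\Phi+\zeta)_+
\]
on this disk, and extend both functions by zero. For small $\ep$ they vanish near
the boundary of the disk, and $\chi_\ep\to\chi$ uniformly. We test the second law
in \eqref{bal} with $\chi_\ep^2$. Since $\mu_2\ge0$, we get
\[
\iint\chi_\ep\big(k(\Phi_x-\zeta_x)-e(\Phi_t-\zeta_t)\big)
\ge-C\omega\Lambda^{1/2}.
\]
By Lemma \ref{prod}, this becomes in the limit
\begin{equation}\label{lim}
\iint\chi\,\big\langle(u-\zeta_x)P+W(f+\zeta_t)\big\rangle\ge0 .
\end{equation}

Consider the probability average
$\av G=\iint\chi\langle G\rangle\big/\iint\chi$. In the rest of this subsection,
$o(1)$ refers to the limit $\tau\to0$, in which the support of $\chi$ shrinks to
$z_0$. The derivatives of $\chi^2$ have integral zero, so \eqref{phi} gives
\begin{equation}\label{means}
\av u=p+o(1),\qquad\av f=a+o(1).
\end{equation}
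Let $D$ be the function of Lemma \ref{det}. Then $\av D<\infty$ by Lemma
\ref{prod}, and $W+P\lesssim1+D$. Thus \eqref{lim} implies
\begin{equation}\label{lower}
\av{(u-p)P+W(f-a)}\ge-o(1)\big(1+\av D\big).
\end{equation}
On the other hand, we have the identity
\[
(u-p)P+W(f-a)=-D+W\big(f(p)-a\big)+W(p)\big(f-f(p)\big)+(u-p)P(p).
\]
By \eqref{means}, the left-hand side of \eqref{lower} equals
\[
-\av D+\big(\av W-W(p)\big)\big(f(p)-a\big)+o(1).
\]
Jensen's inequality gives $\av W\ge W(p)+o(1)$, and $f(p)-a<0$. Hence
$\av D\le o(1)(1+\av D)$, that is, $\av D\to0$. By Lemma \ref{det}, for every
$\gamma>0$ there is $C_\gamma$ such that $|f-f(p)|\le\gamma+C_\gamma D$. Therefore
$\av f\to f(p)$. This contradicts \eqref{means}.

We have shown that $\varphi$ is a viscosity solution of \eqref{HJ}. By uniqueness,
it is the Lipschitz solution, and $\varphi_x$ is the entropy solution of
\eqref{CL}. A Lipschitz viscosity solution satisfies the equation almost
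everywhere, so \eqref{phi} gives $\langle f\rangle=f(\langle u\rangle)$. Since $f$
is strictly convex, $\nu_{t,x}$ is the Dirac mass at $\varphi_x(t,x)$ for almost
every $(t,x)$. Thus $u^\ep\to\varphi_x$ locally in measure, and Theorem \ref{main}
is proved. \qed

\subsection{Proof of Corollary \ref{cor}}
Given $L>0$, choose a smooth function $\widetilde f$ with $\widetilde f''>0$, such
that $\widetilde f=f$ on $[-L,L]$, $\widetilde f''=1$ near $-\infty$, and
$\widetilde f''=e^{-u}$ near $+\infty$. After subtraction of an affine function,
$\widetilde f$ satisfies (H1) and (H2), is asymptotic to $u^2/2$ at $-\infty$, and
tends to a negative constant at $+\infty$. Hence it is admissible.

If $|u^\ep|\le L$, then $u^\ep$ solves \eqref{KdVB} with the flux $\widetilde f$,
and $|u_0|\le L$. The entropy solutions for $f$ and $\widetilde f$ then coincide.
Theorem \ref{main} applies, and the uniform bound extends the convergence to all
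$p<\infty$. For $f(u)=u^2/2$ we can take $\widetilde f=f$ on $(-\infty,L]$, which
is why an upper bound is enough in that case. \qed

\subsection{Proof of Proposition \ref{sharp}}
Estimate \eqref{basic} does not use the relative size of $\ep$ and $\delta$. It
gives $\ep\|u^\ep_{xx}\|_2\lesssim(\ep/\delta)^{1/2}\lesssim1$. For
$\psi\in C_c^\infty(S)$, we have
\[
\ep\iint(u_x^\ep)^2=-\ep\iint(u^\ep-\psi)u^\ep_{xx}-\ep\iint u^\ep\psi_{xx}.
\]
Hence $\limsup\ep\iint(u_x^\ep)^2\lesssim\|v-\psi\|_2$, and the right-hand side can
be made arbitrarily small. By \eqref{law1},
$\|u^\ep(t)\|_{L^2}\to\|u_0\|_{L^2}$ uniformly on $[0,T]$. Since $u^\ep\to v$ in
$L^2(S)$, the conclusion follows. \qed

\end{document}
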